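\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\shalf}{\tfrac12}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A three-point test for reflection positivity\\
of fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jorgensen, Neeb and \'Olafsson proved that the normalized covariance kernels
of fractional Brownian motion on the projective line are reflection positive
exactly when the Hurst index satisfies $H\le 1/2$. We give an elementary
proof. The binomial series writes the reflected quadratic form as two squares
plus $1-2H$ times a sum of squares, and three points suffice to cancel the
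first two. This replaces the integral representation of positive definite
functions on semigroups used in the original argument. The same expansion
identifies the Osterwalder--Schrader Hilbert space.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:1}

\emph{Reflection positivity} is the condition under which a Hilbert space of
physical states can be reconstructed from euclidean correlation functions
(\cite{OS73}; see \cite{NO18} for its role in representation theory). For a
Gaussian process it is a property of the covariance kernel~$K$. One is given a
symmetry $\theta$ of order two, and asks that $K(s,\theta t)$ be positive
definite on one half of the index set. This reflected kernel then defines the
Osterwalder--Schrader Hilbert space $\widehat\cE$.

Fractional Brownian motion with Hurst index $H\in(0,1)$ has the covariance
\[
C^H(x,y)=\shalf\big(|x|^{2H}+|y|^{2H}-|x-y|^{2H}\big),\qquad x,y\in\R.
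\]
Normalizing the variance to $1$, and moving the points $0,\infty$ to
$\alpha,\gamma$ by a M\"obius transformation, produces a kernel
$C^H_{\alpha,\gamma}$ on the projective line with $\alpha$ and $\gamma$
removed. The main theorem of P.~Jorgensen, K.-H.~Neeb and G.~\'Olafsson
\cite[Thm.~6.3]{JNO18} concerns the projective reflections that exchange
$\alpha$ and $\gamma$. It states that $C^H_{\alpha,\gamma}$ is reflection
positive precisely for $H\le\shalf$. They also determine $\widehat\cE$, which
has infinite dimension for $H<\shalf$ (\cite[Prop.~6.1]{JNO18}).

Their proof expands the reflected kernel in a binomial series and passes to
the multiplicative semigroup $(0,1)$. It then invokes the theorem that bounded
positive definite functions on this semigroup are Laplace transforms of
positive measures (\cite[Prop.~4.4.2]{BCR84}). To rule out a series with
negative coefficients in this way, one also needs uniqueness for Laplace
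transforms of signed measures. The space $\widehat\cE$ is taken from the proof
of \cite[Thm.~VI.2.10]{Ne00}.

We keep the binomial series and dispense with all of these results. Both
implications are read off from the single identity \eqref{eq:squares}. For
$H\le\shalf$ its terms are nonnegative. For $H>\shalf$ at most two of them are
positive, and we remove these by solving two linear equations in three
unknowns. This shows somewhat more, namely that positivity then fails on
\emph{every} set of three points in the chosen half. The argument also treats
both connected components of that half at once, which leads to a small
correction to the dimension of $\widehat\cE$ for $H=\shalf$
(Remark~\ref{rem:half}).

The paper is organized as follows. Section~\ref{sec:2} fixes the terminology
for kernels, and Section~\ref{sec:3} expresses all the $C^H_{\alpha,\gamma}$
through one function of one variable. The main theorem is proved in
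Section~\ref{sec:4} (Theorem~\ref{thm:main}), where we also compute
$\widehat\cE$. Section~\ref{sec:5}, which is not needed for the proof, comments
on two other reflections. Appendix~\ref{app:a} recalls why $C^H$ is positive
definite, so that no step rests on a citation. The realization of the process
in the complementary series (\cite[Thm.~5.9]{JNO18}) is a separate result,
which we neither use nor reprove.

Both of our ingredients have a history. In logarithmic time, the series
\eqref{eq:series} is the familiar expansion of the covariance of the Lamperti
transform of fractional Brownian motion (cf.\ \cite{BP99,CKM03}). For
$H<\shalf$ it corresponds to a decomposition of that process into independent
Ornstein--Uhlenbeck processes (\cite{BaP09}). The device of testing a binomial
series against a vector that annihilates its leading terms comes from the work
of FitzGerald and Horn on entrywise powers of matrices
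(\cite[Thm.~2.2]{FH77}; see also \cite{Ja17}). Their argument uses a small
parameter to control the remaining terms. Here none is required, because all
remaining terms have the same sign.

\section{Reflection positive kernels}
\label{sec:2}

All kernels below are real and symmetric, so it suffices to test positivity
with real coefficients.

\begin{defn}
(a) A symmetric kernel $K\colon X\times X\to\R$ is \emph{positive definite} if
$\sum_{i,j}c_ic_jK(x_i,x_j)\ge0$ for all finite families of points $x_j\in X$
and numbers $c_j\in\R$.

(b) Let $\theta$ be an involution of $X$ and let $X_+\subseteq X$. A positive
definite kernel $K$ is \emph{reflection positive} with respect to
$(X,X_+,\theta)$ if $K(\theta s,\theta t)=K(s,t)$ on $X$ and the kernel
$K(s,\theta t)$ is positive definite on $X_+$.

(c) In this case $\widehat\cE$ denotes the Hilbert space of the reflected
kernel. It is characterized, up to unitary equivalence, by containing a total
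family $(\eta_s)_{s\in X_+}$ with $\langle\eta_s,\eta_t\rangle=K(s,\theta t)$.
\end{defn}

\section{The normalized kernels on the projective line}
\label{sec:3}

From now on $0<H<1$. For $x,y\in\R\setminus\{0\}$, homogeneity gives
\begin{equation}\label{eq:F}
\frac{C^H(x,y)}{|x|^H|y|^H}=F\Big(\frac xy\Big),
\quad\mbox{ where }\quad
F(r):=\frac{1+|r|^{2H}-|1-r|^{2H}}{2|r|^H}.
\end{equation}
This kernel is positive definite because $C^H$ is (Appendix~\ref{app:a}), and
its symmetry means that $F(1/r)=F(r)$.

\begin{defn}
Let $\alpha\ne\gamma$ be points of $\R_\infty=\R\cup\{\infty\}$, and let $g$
be a real M\"obius transformation with $g(\alpha)=0$ and $g(\gamma)=\infty$.
The kernel $C^H_{\alpha,\gamma}$ is the normalization of $C^H(g(s),g(t))$,
that is,
\begin{equation}\label{eq:kernel}
C^H_{\alpha,\gamma}(s,t)=F\Big(\frac{g(s)}{g(t)}\Big)
\quad\mbox{ for }\quad s,t\in\R_\infty\setminus\{\alpha,\gamma\}.
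\end{equation}
The choice of $g$ is immaterial, since any two choices differ by a constant
factor.
\end{defn}

\begin{rem}
If $h$ is a M\"obius transformation, then $g\circ h^{-1}$ is an admissible
choice for the pair $(h\alpha,h\gamma)$. This gives the projective invariance
$C^H_{h\alpha,h\gamma}(hs,ht)=C^H_{\alpha,\gamma}(s,t)$ of
\cite[Prop.~5.7]{JNO18}.
\end{rem}

\section{Reflection positivity of the normalized kernels}
\label{sec:4}

We first treat the pair $(0,\infty)$ with the reflection $y\mapsto1/y$, which
turns $F(x/y)$ into $F(xy)$. The general case is then a change of coordinate.

\begin{prop}\label{prop:model}
Let $I:=(-1,1)\setminus\{0\}$. For $H\le\shalf$, the kernel $F(xy)$ is
positive definite on $I$. For $H>\shalf$, it fails to be positive definite on
every three-element subset of $I$.
\end{prop}

\begin{proof}
For $r\in I$, the binomial series of $(1-r)^{2H}$ gives
\begin{equation}\label{eq:series}
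2|r|^HF(r)=|r|^{2H}+2Hr+(1-2H)\sum_{k=2}^\infty a_kr^k,
\qquad a_k:=\frac{2H}{k!}\prod_{j=2}^{k-1}(j-2H)>0.
\end{equation}
Given $x_1,\dots,x_n\in I$ and $c_1,\dots,c_n\in\R$, consider the linear
functional $L(f):=\sum_jc_j|x_j|^{-H}f(x_j)$. Putting $r=x_ix_j$ in
\eqref{eq:series} and summing, we obtain
\begin{equation}\label{eq:squares}
2\sum_{i,j=1}^nc_ic_jF(x_ix_j)
=L(|x|^{2H})^2+2H\,L(x)^2+(1-2H)\sum_{k=2}^\infty a_kL(x^k)^2.
\end{equation}
For $H\le\shalf$ the right hand side is nonnegative.

Now let $H>\shalf$, and take any three distinct points $x_1,x_2,x_3\in I$. The
two linear equations $L(|x|^{2H})=L(x)=0$ have a nonzero solution
$(c_1,c_2,c_3)$, say with $c_1\ne0$. Then
$L\big(x(x-x_2)(x-x_3)\big)\ne0$, so $L(x^2)$ and $L(x^3)$ do not both vanish.
Hence \eqref{eq:squares} is negative.
\end{proof}

\begin{thm}[{\cite[Thm.~6.3]{JNO18}}]\label{thm:main}
For distinct points $\alpha,\beta,\gamma\in\R_\infty$, let $\theta$ be the
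M\"obius involution sending $(\alpha,\beta,\gamma)$ to
$(\gamma,\beta,\alpha)$. Put $X:=\R_\infty\setminus\{\alpha,\gamma\}$, and let
$X_+$ be the part of $X$ in either of the two open arcs bounded by the fixed
points of $\theta$. Then $C^H_{\alpha,\gamma}$ is reflection positive for
$(X,X_+,\theta)$ precisely when $H\le\shalf$.
\end{thm}

\begin{proof}
Let $g$ be the M\"obius transformation sending $(\alpha,\beta,\gamma)$ to
$(0,1,\infty)$. Then $g\circ\theta=1/g$, as both sides agree at
$\alpha,\beta,\gamma$. So the fixed points of $\theta$ are $g^{-1}(\pm1)$, and
one of $g$ and $1/g$ maps $X_+$ onto $I$. Replacing $g$ by $1/g$ affects
neither \eqref{eq:kernel} nor the relation $g\circ\theta=1/g$, so we may
assume that $g(X_+)=I$. The positive definite kernel $K:=C^H_{\alpha,\gamma}$
then satisfies
\[
K(\theta s,\theta t)=F\Big(\frac{g(t)}{g(s)}\Big)=K(s,t)
\quad\mbox{ and }\quad K(s,\theta t)=F\big(g(s)g(t)\big),
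\]
and Proposition~\ref{prop:model} applies.
\end{proof}

\subsection*{The Osterwalder--Schrader space}

The terms of \eqref{eq:series} also provide coordinates on $\widehat\cE$.

\begin{cor}\label{cor:os}
In the setting of Theorem~\ref{thm:main}, the following hold.
\begin{itemize}
\item[\rm(a)] For $H<\shalf$, the space $\widehat\cE$ is infinite dimensional.
More precisely,
\[
\widehat\cE\cong L^2((0,\infty),\mu)\quad\mbox{ with }\quad
\mu=\delta_{2H}+\sum_{k=1}^\infty b_k\delta_k,\qquad
b_k=(-1)^{k-1}\binom{2H}{k}>0.
\]
\item[\rm(b)] For $H=\shalf$, the space $\widehat\cE$ is the orthogonal sum of
two lines, one for each connected component of $X_+$.
\end{itemize}
\end{cor}

\begin{proof}
As above, we identify $X_+$ with $I$, so that the reflected kernel is $F(xy)$.

(a) We have $b_1=2H$ and $b_k=(1-2H)a_k$ for $k\ge2$. For $x\in I$, define
$\eta_x$ on the atoms of $\mu$ by
\[
\eta_x(2H):=2^{-1/2}|x|^{H}\quad\mbox{ and }\quad
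\eta_x(k):=2^{-1/2}|x|^{-H}x^k\quad\mbox{ for }\quad k\ge1.
\]
By \eqref{eq:series}, these functions lie in $L^2(\mu)$ and
$\langle\eta_x,\eta_y\rangle=F(xy)$. If $f\in L^2(\mu)$ is orthogonal to all
of them, then
\[
f(2H)\,x^{2H}+\sum_{k=1}^\infty b_kf(k)\,x^k=0\quad\mbox{ for }\quad0<x<1,
\]
where the series converges by the Cauchy--Schwarz inequality. It is $O(x)$ as
$x\to0$, and $2H<1$, so $f(2H)=0$. The power series therefore vanishes on
$(0,1)$, and $f=0$. Thus the $\eta_x$ are total.

(b) By \eqref{eq:series}, $F(xy)$ equals $\sqrt{|x|}\sqrt{|y|}$ if $x$ and $y$
have the same sign, and it vanishes otherwise.
\end{proof}

\begin{rem}\label{rem:half}
In \cite[Prop.~6.1]{JNO18}, the space $\widehat\cE$ is stated to be
one-dimensional for $H=\shalf$. This is the dimension obtained from $(0,1)$
alone, and the interval $(-1,0)$ contributes a second line. The statement on
the Brownian bridge (\cite[Prop.~6.6]{JNO18}) is not affected, because that
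process lives on a single arc from $\alpha$ to $\gamma$. Indeed, for real
$\alpha<\gamma$ the coordinate $g(t)=(t-\alpha)/(\gamma-t)$ maps the left half
of $(\alpha,\gamma)$ onto $(0,1)$.
\end{rem}

\section{Perspectives}
\label{sec:5}

We close with two variations, in which we change first the reflection and then
the dimension.

\subsection{Reversal of time}

The factor $1-2H$ also governs the reflection $t\mapsto-t$ of the unnormalized
process. For $s,t>0$, inserting the Gamma integral for $(u+v)^{2H-2}$ gives
the classical formula
\begin{align*}
C^H(s,-t)&=H(1-2H)\int_0^s\!\!\int_0^t(u+v)^{2H-2}\,dv\,du\\
&=\frac{H(1-2H)}{\Gamma(2-2H)}\int_0^\infty
(1-e^{-\lambda s})(1-e^{-\lambda t})\,\frac{d\lambda}{\lambda^{1+2H}}.
\end{align*}
So $C^H(s,-t)$ is positive definite on $(0,\infty)$ exactly for $H\le\shalf$,
and $-C^H(s,-t)$ exactly for $H\ge\shalf$. These are the positivity assertions
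for the affine action of $\R$ in \cite[Prop.~7.6]{JNO18}.

\subsection{Inversion in a sphere}

Cancelling the leading term also shows that the direct analogue of
Proposition~\ref{prop:model} fails in higher dimensions. Define $C^H$ on
$\R^d$ with the euclidean norm, let $K$ be its normalization, and put
$\theta y=y/|y|^2$. For $x,y$ in the punctured unit ball and $r=|x||y|$, we
have
\[
2r^HK(x,\theta y)=1+r^{2H}-\big(1-2\langle x,y\rangle+r^2\big)^H.
\]
Averaging a continuous kernel over the directions of $x$ and $y$ preserves
positive definiteness. The means of $\langle x,y\rangle$ and
$\langle x,y\rangle^2$ are $0$ and $r^2/d$, so the averaged kernel is
\[
r^{2H}+\kappa r^2+O(r^3)\quad\mbox{ with }\quad
\kappa=\frac Hd\,(2-2H-d).
\]
The radii $\varepsilon,2\varepsilon$ with the coefficients $4^H,-1$ annihilate
the first term, and the quadratic form takes the value
$\kappa(4-4^H)^2\varepsilon^4+O(\varepsilon^6)$. For $d\ge2$ we have
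$\kappa<0$, so reflection positivity on the punctured unit ball fails for
every $H\in(0,1)$.

\appendix

\section{Positive definiteness of $C^H$}
\label{app:a}

We recall the standard argument (cf.\ \cite{Ko40}). For $0<H<1$, the number
$A:=\int_\R(1-\cos u)|u|^{-1-2H}\,du$ is finite and positive. Scaling gives
$\int_\R(1-\cos xu)|u|^{-1-2H}\,du=A|x|^{2H}$, and therefore
\[
2A\,C^H(x,y)=\int_\R\big((1-\cos xu)(1-\cos yu)+\sin xu\,\sin yu\big)\,
\frac{du}{|u|^{1+2H}}.
\]
The integrand is a positive definite kernel in $(x,y)$ for each $u$.

\end{document}
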